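# A short proof of the Hartogs theorem for holomorphic and meromorphic functions on (n−1)-complete complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Hartogs extension theorem of Merker and Porten, including its meromorphic and non-normal versions. Instead of continuing the given function, we continue the solution of a two-set Cousin problem, so that no monodromy can occur. The proof uses only the extension theorem for a Hartogs figure in $\mathbb C^n$ and textbook facts about analytic sets.

## 1. Introduction

Throughout, $X$ is a reduced complex space of pure dimension $n\ge2$ which is **$(n-1)$-complete**. This means that there is a function $\rho:X\to\mathbb R$ with two properties:

- the sets $\{\rho\le c\}$ are compact;
- locally, $X$ is an analytic subset of an open set in some $\mathbb C^N$, and $\rho$ extends to that open set as a smooth function whose Levi form has at least $N-n+2$ positive eigenvalues.

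We fix such a $\rho$ and put $X_c=\{\rho>c\}$. We write $\mathcal M(V)$ for the meromorphic functions on an open set $V$.

**Theorem** (Merker–Porten). *Let $\Omega\subset X$ be open and let $K\subset\Omega$ be compact. Suppose that $X_{\rm reg}$ and $(\Omega\setminus K)_{\rm reg}$ are connected. Then every $f\in\mathcal M(\Omega\setminus K)$ has a unique meromorphic extension to $\Omega$. If $f$ is holomorphic, the extension is weakly holomorphic, and hence holomorphic when $X$ is normal.*

A connected normal space has connected regular part. So for normal $X$ the hypothesis says only that $X$ and $\Omega\setminus K$ are connected, and we obtain the main result of [MP2], Theorem 2.2. The general case is Theorem 2.4 of that paper. (The numbering is that of the arXiv version.)

### Previously known proofs

On $(n-1)$-complete manifolds, the theorem is due to Andreotti and Hill [AH] for holomorphic functions. The meromorphic case was treated by Koziarz and Sarkis [KoS]. On normal Stein spaces, Kasahara [K] proved both statements.

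The only proof of the full theorem that I know is that of Merker and Porten [MP2], which builds on their 34-page treatment of $\mathbb C^n$ [MP1]. They surround $K$ by a connected hypersurface and push the singular locus to $-\infty$ with an almost plurisubharmonic function. They then use Morse theory to follow the regions enclosed by pieces of the hypersurface as these regions appear, merge and are subtracted from one another.

There are shorter proofs of the holomorphic statement. The proof of Colţoiu and Ruppenthal [CR], which takes one page in [C], rests on resolution of singularities, Takegoshi's vanishing theorem, Grauert's direct image theorem, Andreotti–Grauert vanishing and Serre duality. Ruppenthal [R] deduces the statement instead from Andreotti–Grauert vanishing and his $L^2$ Serre duality on singular spaces.

These two proofs also cover cohomologically $(n-1)$-complete spaces, which ours does not. Neither treats meromorphic functions. In this setting a meromorphic function need not be a quotient of global holomorphic functions: the complement of a line in $\mathbb P^3$ is $2$-complete and has only constant holomorphic functions.

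### What is new

The contribution is a proof of the whole theorem that uses no Morse theory, desingularization, cohomology or $\bar\partial$-theory. It has two parts.

1. **Local part (Section 3).** We use the Levi polynomial of $\rho$ as one component of a branched covering onto a polydisc. A single Hartogs figure then handles regular, critical and singular points alike.
2. **Global part (Section 4).** We write $f=g-h$, with $g$ defined in $\Omega$ and $h$ defined off $K$, and continue the *pair* $(g,h)$ down the levels of $\rho$. Near any point, one member of the pair can be chosen freely and determines the other. So a continuation can never conflict with $f$, and the shapes of $\Omega$ and $K$ play no role.

The second part replaces all the global topology in [MP1, MP2].

The ingredients are classical. Local continuation results of this kind go back to Levi and Rothstein; see [K, F] for complex spaces. The Cousin problem is the idea behind the cohomological proofs of Serre [Se] and Ehrenpreis [E]. Descending through level sets is the method of [AG, FK], and appears abstractly in the non-characteristic deformation lemma [KaS, §2.7]. To my knowledge, combining them to prove the theorem is new.

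## 2. Tools

We use the following standard facts. For (F1)–(F4), see [GR] or [Ch].

**(F1) Identity theorem.** Let $V\subset X$ be open and $u\in\mathcal M(V)$. The set $\operatorname{supp}u$ where the germ of $u$ is nonzero is a union of irreducible components of $V$. So it is empty or a closed analytic subset of $V$ of pure dimension $n$. If $V_{\rm reg}$ is connected, it is empty or all of $V$.

**(F2) Dimension.** Cutting an analytic germ by one holomorphic equation lowers its dimension by at most one. The dimension drops by exactly one if the equation holds identically on no irreducible component. Through each non-isolated point of an analytic set there passes a nonconstant holomorphic disc in that set.

**(F3) Branched coverings.** Let $\pi$ be a holomorphic map from a neighbourhood of $p\in X$ to $\mathbb C^n$, with $p$ an isolated point of $\pi^{-1}(0)$. Then $p$ has arbitrarily small open neighbourhoods $V$ that $\pi$ maps properly, with finite fibres, onto a ball $B$ about $0$. There is a nowhere dense analytic set $\Sigma\subset B$, with nowhere dense preimage, such that over $B\setminus\Sigma$ the map $\pi$ is a locally biholomorphic covering with finitely many sheets.

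**(F4) Riemann's extension theorems.** In $\mathbb C^n$, bounded holomorphic functions extend across nowhere dense analytic sets. On $X$, the set where a meromorphic function is not holomorphic is analytic. If this set has dimension at most $n-2$, the function is weakly holomorphic. (This is the second Riemann theorem on the normalization.)

**(F5) The Hartogs figure** (Hartogs, Levi [L]; see [Si]). Let $D'\subset D$ be nonempty open polydiscs in $\mathbb C^{n-1}$. Let $\Delta=\{|t|<r\}$ and $A=\{r/2<|t|<r\}$. Every holomorphic (respectively meromorphic) function on
$$H=(D\times A)\cup(D'\times\Delta)$$
extends holomorphically (respectively meromorphically) to $D\times\Delta$.

We also need the usual maximum principle.

**Lemma 1.**

*(a) Let $\varphi$ be smooth and strictly plurisubharmonic on an open subset of $\mathbb C^m$, and let $\Gamma$ be analytic there. Then $\varphi|_\Gamma$ has no local maximum at a non-isolated point of $\Gamma$.*

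*(b) Let $Y$ be analytic of pure dimension at least $n-1$ in an open subset of $X$. Then $\rho|_Y$ has no local maximum. In particular, $\rho$ has no local maximum on the support of a meromorphic function.*

*Proof.* (a) Otherwise, take a nonconstant holomorphic disc $\gamma$ in $\Gamma$ with $\gamma(0)$ the maximum point. The subharmonic function $\varphi\circ\gamma$ has a local maximum at $0$, so it is constant near $0$. But its Laplacian is positive wherever $\gamma'\ne0$.

(b) Let $y\in Y$. In a local embedding, $\rho$ is strictly plurisubharmonic near $y$ on some affine subspace $E\ni y$ of codimension $n-2$. By (F2), $\dim_y(Y\cap E)\ge1$, so (a) applies. The last assertion follows from (F1). ∎

## 3. Local extension

**Lemma 2.** *Let $W$ be an open neighbourhood of $p\in X$, let $c=\rho(p)$, and let $u\in\mathcal M(W\cap X_c)$. Then there are an open neighbourhood $U\subset W$ of $p$ and a function $\tilde u\in\mathcal M(U)$ with $\tilde u=u$ on all of $U\cap X_c$.*

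*Proof.* We work in a local embedding in $\mathbb C^N$, with $p=0$ and $c=0$.

**Step 1: a branched covering.** We successively choose $n$ holomorphic polynomials $z_1,\dots,z_{n-2},s,t$ vanishing at $0$. Call each one *generic* if it vanishes identically on no irreducible component of the germ at $0$ cut out on $X$ by its predecessors.

That germ has finitely many components, all of positive dimension by (F2). On each of them some coordinate, and hence its square, is not identically zero. So any candidate can be made generic by adding an arbitrarily small linear form, or alternatively an arbitrarily small quadratic form. Indeed, the unsuitable forms lie in finitely many proper affine subspaces.

Let $L$ be the Levi form of $\rho$ at $0$. Choose independent linear forms $z=(z_1,\dots,z_{n-2})$ such that $L$ is positive definite on $\{z=0\}$. (For $n=2$ there are none.) This is an open condition, so we may take them generic. By continuity, near $0$,
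$$\rho\text{ is strictly plurisubharmonic on each affine subspace }\{z=\text{const}\}.\tag{1}$$

Taylor's formula gives $\rho(x)=\operatorname{Re}s(x)+L(x)+o(|x|^2)$, where $s$ is a holomorphic polynomial with $s(0)=0$. Hence, for some $\varepsilon>0$ and all $x$ near $0$,
$$\rho(x)\ge\operatorname{Re}s(x)+\varepsilon|x|^2\quad\text{whenever }z(x)=0.\tag{2}$$
Adding a small quadratic form to $s$ makes it generic and preserves (2), with a smaller $\varepsilon$. Finally, let $t$ be a generic linear form.

By (F2), $0$ is an isolated zero of $\pi=(z,s,t)$ on $X$. Let $\pi:V\to B$ and $\Sigma$ be as in (F3), with $V\subset W$ inside the region where (1) and (2) hold. From now on, preimages under $\pi$ are taken in $V$.

**Step 2: a Hartogs figure.** Since $\pi$ is proper, $F=\pi(V\cap\{\rho\le0\})$ is closed in $B$. By (2),
$$F\text{ contains no point }(0,s,t)\ne0\text{ with }\operatorname{Re}s\ge0.\tag{3}$$

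Choose $\Delta$ and $A$ as in (F5), with $\{0\}\times\overline\Delta\subset B$. By (3), the compact set $\{0\}\times\overline A$ misses $F$. So there is a polydisc $D$ about $0\in\mathbb C^{n-1}$ such that $D\times\overline\Delta\subset B$ and $D\times A$ misses $F$.

Pick $q=(0,\dots,0,\eta)\in D$ with $\eta>0$. By (3), the compact set $\{q\}\times\overline\Delta$ misses $F$. Hence so does $D'\times\Delta$, for a small polydisc $D'\subset D$ about $q$.

The resulting Hartogs figure $H$ misses $F$, so $u$ is defined on $\pi^{-1}(H)$. Put $U=\pi^{-1}(D\times\Delta)$.

**Step 3: extension by Lagrange interpolation.** For $y\in B\setminus\Sigma$, write $\pi^{-1}(y)=\{x_1,\dots,x_d\}$. Choose a linear form $w$ on $\mathbb C^N$ that is injective on one such fibre. By (F4), the coefficients of
$$P(y,T)=\prod_j\bigl(T-w(x_j)\bigr)$$
extend holomorphically to $B$. So $\delta=(\partial P/\partial T)(\pi,w)$ is holomorphic on $V$, and
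$$\delta(x_i)=\prod_{j\ne i}\bigl(w(x_i)-w(x_j)\bigr).$$
The holomorphic function $\prod_i\delta(x_i)$ is not identically zero on the connected set $B\setminus\Sigma$. Therefore the zero set of $\delta$ is nowhere dense.

Define meromorphic functions $a_k$ on $H\setminus\Sigma$ by
$$\sum_{i=1}^d u(x_i)\prod_{j\ne i}\bigl(T-w(x_j)\bigr)=\sum_{k=0}^{d-1}a_k(y)\,T^k.\tag{4}$$
They are meromorphic on all of $H$. To see this, let $y_0\in H$. Near the finite set $\pi^{-1}(y_0)$, write $u=\alpha/\beta$, where $\alpha$ and $\beta$ are bounded and holomorphic and $\beta$ has nowhere dense zero set. By properness, this representation holds on the full preimage of a neighbourhood of $y_0$. On that neighbourhood, $\nu(y)=\prod_i\beta(x_i)$ and $\nu a_k$ are bounded and holomorphic off $\Sigma$, so they extend holomorphically by (F4). The zero set of $\nu$ is nowhere dense, so $a_k=(\nu a_k)/\nu$ is meromorphic near $y_0$.

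By (F5), each $a_k$ extends to some $\tilde a_k\in\mathcal M(D\times\Delta)$. Put
$$\tilde u=\frac1\delta\sum_{k=0}^{d-1}(\tilde a_k\circ\pi)\,w^k\ \in\mathcal M(U).$$
Setting $T=w(x_i)$ in (4) shows that $\tilde u=u$ on $\pi^{-1}(H)$.

**Step 4: agreement on all of $U\cap X_0$.** Let $Y\subset U\cap X_0$ be the support of $\tilde u-u$. It misses $\pi^{-1}(D\times A)$, so $|t|\le r/2$ on $Y$. Suppose that $x^*\in Y$, and put
$$\Gamma=\{x\in Y:\ z(x)=z(x^*),\ s(x)=s(x^*)\}.$$
By (F1) and (F2), $\Gamma$ is an analytic set without isolated points.

Since $\rho(x^*)>0$, the set $\Gamma\cap\{\rho\ge\rho(x^*)\}$ is closed in $U$. It lies over a compact disc in $D\times\Delta$, so it is compact. Thus $\rho|_\Gamma$ attains a maximum. This contradicts (1) and Lemma 1(a). Hence $Y$ is empty. ∎

## 4. Global extension

The next statement needs no connectedness hypothesis.

**Proposition 3.** *Let $\Omega\subset X$ be open, let $K\subset\Omega$ be compact and nonempty, and put $b=\max_K\rho$. For every $f\in\mathcal M(\Omega\setminus K)$ there are $g\in\mathcal M(\Omega)$ and $h\in\mathcal M(X\setminus K)$ such that*
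$$f=g-h\ \text{ on }\Omega\setminus K,\qquad h=0\ \text{ on }X_b.$$

*Proof.* A **splitting** over an open set $V\subset X$ is a pair
$$(g,h)\in\mathcal M(V\cap\Omega)\times\mathcal M(V\setminus K)\quad\text{with}\quad g-h=f\ \text{ on }V\cap(\Omega\setminus K).$$
Splittings can be restricted and glued. They have two further properties.

**(S1)** If $V\subset\Omega$, a splitting over $V$ is the same thing as an arbitrary $g\in\mathcal M(V)$, with $h=g-f$. If $V\subset X\setminus K$, it is the same thing as an arbitrary $h\in\mathcal M(V)$, with $g=h+f$. Since $\Omega$ and $X\setminus K$ cover $X$, *Lemma 2 holds for splittings*.

**(S2)** Let $\sigma=(g,h)$ and $\sigma'=(g',h')$ be splittings over $V$. Then $g-g'$ and $h-h'$ glue to a single function $\sigma-\sigma'\in\mathcal M(V)$. By Lemma 1(b), *$\rho$ has no local maximum on $\operatorname{supp}(\sigma-\sigma')$*.

Since $X_b$ misses $K$, the pair $(f,0)$ is a splitting over $X_b$. Let $I$ be the set of $c\le b$ for which it extends to a splitting $\sigma_c$ over $X_c$. This is an interval containing $b$. We show that $I=(-\infty,b]$.

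*The interval $I$ is closed.* First, $\sigma_c$ is unique. Indeed, the support $Y$ of the difference of two extensions is closed in $X_c$ and contained in $\{\rho\le b\}$. If $y\in Y$, then $Y\cap\{\rho\ge\rho(y)\}$ is compact. So $\rho|_Y$ attains a maximum, contrary to (S2).

The splittings $\sigma_c$, $c\in I$, are therefore compatible. If $c_*=\inf I$ is finite, they glue to a splitting over $\bigcup_{c\in I}X_c=X_{c_*}$, so $c_*\in I$.

*The interval $I$ has no least element.* Let $c\in I$. By (S1) and compactness, there are finitely many open sets $U_i'\Subset U_i$ and splittings $\tau_i$ over $U_i$ such that the $U_i'$ cover $\{\rho=c\}$ and
$$\tau_i=\sigma_c\quad\text{on }U_i\cap X_c.$$
Thus $\rho\le c$ on $\operatorname{supp}(\tau_i-\tau_j)\subset U_i\cap U_j$. By (S2), in fact $\rho<c$ there. Hence $\rho<c$ on the compact set
$$Z=\Bigl(\{\rho\le c\}\setminus\bigcup_iU_i'\Bigr)\ \cup\ \bigcup_{i,j}\Bigl(\overline{U_i'}\cap\overline{U_j'}\cap\operatorname{supp}(\tau_i-\tau_j)\Bigr).$$
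Choose $c'<c$ such that $X_{c'}$ misses $Z$. Then $X_{c'}$ is covered by $X_c$ and the sets $U_i'\cap X_{c'}$. The splittings $\sigma_c$ and $\tau_i$ agree on all overlaps of this cover, so they glue, and $c'\in I$.

Hence $I=(-\infty,b]$. Since $\rho$ is bounded below, $X_c=X$ for some $c\in I$, and then $\sigma_c$ is the required pair. ∎

**Proof of the Theorem.** We may assume that $K\neq\emptyset$.

*Existence.* The set $X_{\rm reg}\setminus K$ is connected. Indeed, write it as a disjoint union of open sets $G_1$ and $G_2$, with the connected set $\Omega_{\rm reg}\setminus K$ inside $G_1$. Then the connected set $X_{\rm reg}$ is the disjoint union of the open sets $G_1\cup\Omega_{\rm reg}\ne\emptyset$ and $G_2$. So $G_2=\emptyset$.

Take $g$ and $h$ from Proposition 3. The function $h$ vanishes on $X_b$, which is nonempty because $\rho$ has no maximum on $X$ by Lemma 1(b). By (F1), $h=0$ on $X\setminus K$. Hence $g$ extends $f$.

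*Uniqueness.* The difference of two extensions has compact support. This support is empty by Lemma 1(b).

*Holomorphy.* Suppose that $f$ is holomorphic. The analytic set where $g$ is not holomorphic lies in $K$, so its irreducible components are compact. By Lemma 1(b), they have dimension at most $n-2$. By (F4), $g$ is weakly holomorphic, and so it is holomorphic if $X$ is normal. ∎

**Remark.** For holomorphic functions on a normal space, only the holomorphic case of (F5) is needed, and that case is a direct application of Cauchy's formula.

To see this, let $u$ be holomorphic in Lemma 2. Then the $a_k$ and the coefficients of $Q(y,T)=\prod_i(T-u(x_i))$ are holomorphic on $H$, so they extend holomorphically to $D\times\Delta$. The meromorphic function $Q(\pi,\tilde u)$ vanishes on $\pi^{-1}(H)$. It therefore vanishes on $U\cap X_0$ by the argument of Step 4, and near $p$ by Lemma 1(b). So near $p$ the function $\tilde u$ satisfies a monic equation with holomorphic coefficients, and it is holomorphic by normality. Section 4 then applies word for word to holomorphic splittings.
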